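# Component factors for every isolated toughness, with a sharp 3/2 bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kano, Lu and Yu asked which component factor a graph $G$ must have if $\mathrm{iso}(G-S)\le |S|/t$ for all $S\subseteq V(G)$. Wolf answered this for rational $t<1$. We give an answer for every real $t>0$. The components are trees defined by Wolf's inequalities, stars with between $t$ and $\lceil 3t/2\rceil$ leaves, and complete graphs of bounded order. For integer $t$ this lowers the best known bound on the size of the stars from $2t-1$ to $\lceil 3t/2\rceil$, which is optimal. The underlying structure theorem contains Wolf's theorem as a special case.

## 1. Introduction

Graphs are finite and simple. For $I\subseteq V(G)$, let $N(I)$ be the set of vertices outside $I$ with a neighbour in $I$, and put $N[I]=I\cup N(I)$. An *$\mathcal F$-factor* is a spanning subgraph whose components are isomorphic to members of $\mathcal F$. The number of isolated vertices of $G$ is $\mathrm{iso}(G)$.

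For real $t>0$, call $G$ *$t$-expanding* if
$$\mathrm{iso}(G-S)\le |S|/t\qquad\text{for all }S\subseteq V(G).$$
This says that the isolated toughness and the minimum degree are both at least $t$. Equivalently,
$$|N(I)|\ge t|I|\qquad\text{for every independent set }I.$$
To see the equivalence, take $S=N(I)$ in one direction, and let $I$ be the set of isolated vertices of $G-S$ in the other. Adding edges preserves the property.

Kano, Lu and Yu [3, Problem 1] asked, for every rational $t>0$, what factor a $t$-expanding graph has.

### Previous results

For $t\le1$ there are exact characterizations.

* Tutte [8] proved that $G$ is $1$-expanding if and only if it has a $\{K_2,C_j:j\ge3\}$-factor.
* Las Vergnas [6] and Amahashi and Kano [2] settled $t=1/n$. Kano, Lu and Yu [4] settled $t=2/n$ for odd $n\ge 3$.
* Wolf [9] settled every rational $t=m/n<1$. He proved that $G$ is $t$-expanding if and only if it has a $\{C_{2i+1},T:1\le i<\frac m{n-m},\ T\in\mathcal T_{n/m}\}$-factor, where $\mathcal T_{n/m}$ is the family of edge-minimal $t$-expanding trees. He also showed this equivalent to having a fractional $[1,n/m]$-factor, whose values may be taken in $\frac1m\mathbb Z$.

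For $t>1$, the results I know concern special values of $t$.

* Kano, Lu and Yu [3] obtained a $\{K_{1,2},K_{1,3},K_5\}$-factor for $t=2$, and a factor into paths of order at least three for $t=3/2$.
* For integers $t\ge2$, Kano and Saito [5] obtained a $\{K_{1,\ell}:t\le\ell\le2t\}$-factor.
* Zhang, Yan and Kano [10] improved this to a $\{K_{1,\ell},K_{2t+1}:t\le\ell\le 2t-1\}$-factor.

### New results

Let $T$ be a tree with at least one edge and with ordered bipartition $(X,Y)$. For an edge $e=xy$ with $x\in X$, let $X_e\subseteq X$ and $Y_e\subseteq Y$ be the classes of the component of $T-e$ containing $x$. Let $\mathcal W_t$ be the family of such trees that satisfy
$$|Y|\ge t|X|\qquad\text{and}\qquad |Y_e|<t|X_e|\ \text{ for every edge }e. \tag{1}$$
We call the vertices of $X$ the *centres* of $T$. A star $K_{1,\ell}$ listed separately from $\mathcal W_t$ has a single centre, of degree $\ell$.

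For $m<n$, Wolf [9, Theorem 4.1] showed that $\mathcal T_{n/m}=\mathcal W_{m/n}$. The same inequalities turn out to serve for every $t$.

**Theorem 1.** *Let $t>0$ be real and let $s=\lceil 3t/2\rceil$. Every $t$-expanding graph has an $\mathcal F_t$-factor, where*
$$\mathcal F_t=\mathcal W_t\ \cup\ \{K_{1,\ell}:t\le \ell\le s\}\ \cup\ \{K_j:s+2\le j\le\lceil 2t\rceil+1\}.$$
*If $t$ is an integer, then $\mathcal W_t=\{K_{1,t}\}$, so*
$$\mathcal F_t=\{K_{1,t},\dots,K_{1,\lceil 3t/2\rceil}\}\cup\{K_j:\lceil 3t/2\rceil+2\le j\le 2t+1\}.$$

For rational $t\le2/3$, the family $\mathcal F_t$ is exactly Wolf's. For $t=2,3$ it is the family of [3] and [10]. For every integer $t\ge4$, Theorem 1 strictly strengthens [5] and [10], since a complete graph has a spanning star.

Theorem 1 and the whole of Wolf's theorem come from one structure theorem. For an integer $s\ge t$, call a graph $H$ *$(t,s)$-critical* if

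* $H$ is connected,
* $|N(I)|\ge s|I|+1$ for every nonempty independent set $I$, and
* $H-e$ is not $t$-expanding for any edge $e$.

**Theorem 2.** *Let $t>0$ be real and let $s\ge t$ be an integer.*

*(a) Every $t$-expanding graph has a factor in which each component is a tree in $\mathcal W_t$, a star $K_{1,\ell}$ with $t\le\ell\le s$, or a $(t,s)$-critical graph.*

*(b) If $s\ge 3t/2$, every $(t,s)$-critical graph is a complete graph $K_j$ with $s+2\le j\le\lceil2t\rceil+1$.*

*(c) If $s=1$, every $(t,s)$-critical graph is an odd cycle $C_{2i+1}$ with $i/(i+1)<t$.*

Parts (a) and (b) give Theorem 1. Parts (a) and (c) give Wolf's theorem (Corollary 7).

Theorem 1 is best possible in the following senses.

**Theorem 3.** *Let $t>1$ and $s=\lceil3t/2\rceil$.*

*(a) Theorem 1 fails if any star or any complete graph is removed from $\mathcal F_t$.*

*(b) If $t>4/3$, some $t$-expanding graph has no factor consisting of trees in $\mathcal W_t$, stars $K_{1,\ell}$ with $t\le\ell<s$, and complete graphs of order at least $t+1$.*

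*(c) If $t>9$ is not an integer, Theorem 1 fails when $\mathcal W_t$ is replaced by any finite subfamily. This remains so if all stars with at least $t$ leaves and all complete graphs of order at least $t+1$ are allowed.*

For $1<t\le4/3$ we have $s=\lceil t\rceil$, so there is no smaller star bound to consider.

Finally, an equivalence survives for all $t$. For rational $t>1$, however, one cannot expect an equivalence of Wolf's form.

**Theorem 4.** *(a) Let $t>0$. A graph is $t$-expanding if and only if every maximal independent set is the set of centres of a factor consisting of trees in $\mathcal W_t$ and stars with at least $t$ leaves.*

*(b) For every fixed rational $t>1$, deciding whether a graph is $t$-expanding is coNP-complete. Hence, unless NP = coNP, there is no family $\mathcal F$ recognizable in NP such that the $t$-expanding graphs are exactly the graphs with an $\mathcal F$-factor.*

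Hardness when the threshold is part of the input was noted by Alon and Lubetzky [1]. The use of edge-minimal factors and of alternating changes of weights below follows [4] and [9].

## 2. Trees and weightings

A *weighting* of a graph is a function $h:E\to\mathbb R_{\ge0}$. We write $d_h(v)$ for the total weight of the edges at $v$. We use the following standard consequence of the max-flow min-cut theorem.

**Weighted Hall theorem.** Let a bipartite graph have classes $X,Y$, and let $\rho>0$. If $|N(X')|\ge\rho|X'|$ for all $X'\subseteq X$, then there is a weighting with $d_h=\rho$ on $X$ and $d_h\le1$ on $Y$.

The weighting in the next lemma is, up to scaling, the one used in [9, Theorem 4.1].

**Lemma 5.** *Let $T\in\mathcal W_t$ have classes $(X,Y)$, and put $\rho=|Y|/|X|$. Then $|Y|=\lceil t|X|\rceil$, and $T$ has a weighting with $d_h=\rho$ on $X$ and $d_h=1$ on $Y$. If $t$ is an integer, then $T=K_{1,t}$.*

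*Proof.* Fix $y\in Y$. As $e$ ranges over the edges at $y$, the sets $X_e$ partition $X$ and the sets $Y_e$ partition $Y\setminus\{y\}$. Hence
$$\sum_{e\ni y}\bigl(t|X_e|-|Y_e|\bigr)=t|X|-|Y|+1\le1 .$$
Every summand is positive, so $|Y|<t|X|+1$. Thus $|Y|=\lceil t|X|\rceil$. If $t$ is an integer, every summand is at least $1$. In that case every $y\in Y$ is a leaf and $T=K_{1,t}$.

Put $h(e)=\rho|X_e|-|Y_e|$, which is positive because $\rho\ge t$. The same partitions give $d_h(y)=\rho|X|-(|Y|-1)=1$. We also have $h(e)=|Y\setminus Y_e|-\rho|X\setminus X_e|$. Summing this over the edges at $x\in X$ gives $d_h(x)=|Y|-\rho(|X|-1)=\rho$. ∎

Suppose every component of a forest $F$ is a tree in $\mathcal W_t$ or a star with at least $t$ leaves. Then $F$ has a weighting with $d_h\ge t$ on the centres and $d_h=1$ elsewhere. Therefore
$$|N_F(Z)|\ge t|Z|\qquad\text{for every set $Z$ of centres.}\tag{2}$$

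In a bipartite graph with classes $(X,Y)$, call $h$ a *$(t,s)$-weighting* if $t\le d_h\le s$ on $X$ and $d_h=1$ on $Y$.

**Lemma 6.** *Let $t>0$ and let $s\ge t$ be an integer. If a bipartite graph with classes $(X,Y)$ has a $(t,s)$-weighting, then it has a $\bigl(\mathcal W_t\cup\{K_{1,\ell}:t\le\ell\le s\}\bigr)$-factor whose set of centres is $X$.*

*Proof.* Let $F$ be an edge-minimal spanning subgraph that has a $(t,s)$-weighting. Then $F$ has no isolated vertex, and every $(t,s)$-weighting of $F$ is positive on every edge.

If $F$ contained a cycle, the cycle would be even. We could then alternately raise and lower its weights until one became zero, without changing $d_h$. So $F$ is a forest.

Let $T$ be a component of $F$, with classes $X_T\subseteq X$ and $Y_T\subseteq Y$. Counting its total weight gives
$$t|X_T|\le|Y_T|\le s|X_T|.$$
If every vertex of $Y_T$ is a leaf, then $T$ is a star of the required size. Assume otherwise. We verify the edge inequalities in (1).

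Let $e=xy$ be an edge with $x\in X_T$ and with $y$ not a leaf. By compactness, choose a $(t,s)$-weighting $h$ of $F$ that minimizes $h(e)$. Since $y$ meets another edge of positive weight, $0<h(e)<1$. Therefore
$$\sum_{v\in X_T\setminus X_e}d_h(v)=|Y_T\setminus Y_e|-h(e)$$
is not an integer. As $s$ is an integer, some $v\in X_T\setminus X_e$ has $d_h(v)<s$.

Suppose some $u\in X_e$ has $d_h(u)>t$. Follow the path in $T$ from $u$ to $v$. Subtract a small $\varepsilon>0$ on the edges traversed from $X$ to $Y$, and add $\varepsilon$ on its other edges. This lowers $d_h(u)$ by $\varepsilon$, raises $d_h(v)$ by $\varepsilon$, and changes no other weighted degree. We obtain a $(t,s)$-weighting with smaller weight on $e$, a contradiction.

Thus $d_h=t$ on $X_e$, and
$$t|X_e|=|Y_e|+h(e)>|Y_e|.$$
Summing these inequalities over the edges at one non-leaf vertex of $Y_T$ gives $t|X_T|>|Y_T|-1$. This is precisely the inequality required for an edge whose end in $Y_T$ is a leaf. Hence $T\in\mathcal W_t$. ∎

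## 3. The structure theorem

**Proof of Theorem 2(a).** We use induction on $|V(G)|+|E(G)|$. The graph with no vertices is trivial. Components of a $t$-expanding graph are $t$-expanding. So we may assume that $G$ is connected and that no $G-e$ is $t$-expanding.

Choose a nonempty independent set $J$ minimizing $\rho=|N(J)|/|J|$. Then $\rho\ge t$. If $\rho>s$, then $G$ is $(t,s)$-critical and we are done. Assume $\rho\le s$.

Every $J'\subseteq J$ has $|N(J')|\ge\rho|J'|$. By the weighted Hall theorem, the bipartite graph between $J$ and $N(J)$ has a weighting with $d_h=\rho$ on $J$ and $d_h\le1$ on $N(J)$. Its total weight is $\rho|J|=|N(J)|$, so $d_h=1$ on $N(J)$. By Lemma 6, the subgraph induced by $N[J]$ has a factor of the required kind.

Let $G'=G-N[J]$. If $I$ is independent in $G'$, then $I\cup J$ is independent in $G$, and
$$|N_{G'}(I)|=|N_G(I\cup J)|-|N_G(J)|\ge\rho|I|\ge t|I|.$$
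So $G'$ is $t$-expanding, and induction applies to it. ∎

**Proof of Theorem 2(b).** Let $H$ be $(t,s)$-critical and let $xy$ be any edge. There is an independent set $I$ of $H-xy$ with $|N_{H-xy}(I)|<t|I|$. In particular, $I\neq\emptyset$.

If $I$ did not contain both $x$ and $y$, it would be independent in $H$. Then
$$s|I|+1\le|N_H(I)|\le|N_{H-xy}(I)|+1<t|I|+1,$$
contrary to $s\ge t$. So $x,y\in I$, and $N_H(I)=N_{H-xy}(I)$.

The set $I\setminus\{y\}$ is nonempty and independent in $H$, and its neighbourhood lies in $N_H(I)\cup\{y\}$. Therefore
$$s(|I|-1)+1\le|N_H(I)|+1<t|I|+1.$$
Since $s\ge3t/2$, this gives $3(|I|-1)<2|I|$. Hence $I=\{x,y\}$. We have proved that
$$|N[x]\cup N[y]|<2t+2\qquad\text{for every edge }xy\text{ of }H.\tag{3}$$

Suppose $H$ is not complete. Being connected, it contains an induced path $xyz$. Put $A=N[x]\cup N[y]$ and $B=N[y]\cup N[z]$. Criticality, applied to the independent sets $\{x,z\}$ and $\{y\}$, gives
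$$|A\cup B|\ge|N[\{x,z\}]|\ge2s+3,\qquad |A\cap B|\ge|N[y]|\ge s+2.$$
With (3) we get $3s+5\le|A|+|B|<4t+4$, which contradicts $s\ge3t/2$.

So $H=K_j$ for some $j$. Its minimum degree is at least $s+1$, so $j\ge s+2$. By (3), $j<2t+2$, that is, $j\le\lceil2t\rceil+1$. ∎

Theorem 1 now follows from (a) and (b). Its last assertion follows from Lemma 5.

**Proof of Theorem 2(c).** Here $t\le1$. A $(t,1)$-critical graph $H$ is $1$-expanding, so by Tutte's theorem it has a factor consisting of single edges and cycles. That factor is itself $1$-expanding, hence $t$-expanding. By criticality it equals $H$.

The graph $H$ is not bipartite, since a largest class $I$ would have $|N(I)|\le|I|$. As $H$ is connected, $H=C_{2i+1}$ for some $i$.

The path $P_{2i+1}$ is $\frac i{i+1}$-expanding. Indeed, its larger class has $i+1$ vertices and $i$ neighbours. Any other independent set $I$ misses a vertex $v$ of that class. Since $P_{2i+1}-v$ has a perfect matching, $|N(I)|\ge|I|$.

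By criticality, $H-e=P_{2i+1}$ is not $t$-expanding. So $t>i/(i+1)$. ∎

A *fractional $[a,b]$-factor* is a weighting with values in $[0,1]$ and with $a\le d_h\le b$ at every vertex.

**Corollary 7** (Wolf's theorem, for real $t$). *For $0<t\le1$, the following are equivalent.*

1. *$G$ is $t$-expanding.*
2. *$G$ has a $\bigl(\mathcal W_t\cup\{C_{2i+1}:i\ge1,\ i/(i+1)<t\}\bigr)$-factor.*
3. *$G$ has a fractional $[1,1/t]$-factor.*

*If $t=m/n<1$, the values in 3 can be taken in $\frac1m\mathbb Z$.*

*Proof.* Theorem 2(a) and (c) give 1⇒2.

For 2⇒3, put weight $1/2$ on the cycles. On each tree use $h/\rho$ from Lemma 5, noting that $t\le\rho\le1$.

For 3⇒1, every independent set $I$ satisfies
$$|I|\le\sum_{v\in I}d_h(v)\le\sum_{v\in N(I)}d_h(v)\le|N(I)|/t.$$

The last assertion holds on the tree components by total unimodularity of bipartite incidence matrices. On an odd cycle, alternate the weights $\lceil m/2\rceil/m$ and $\lfloor m/2\rfloor/m$, starting and ending with the former. ∎

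## 4. Sharpness

Throughout this section put $c=t+1$. A tree in $\mathcal W_t$ with $j$ centres has at least $cj$ vertices, and a star with at least $t$ leaves has at least $c$ vertices.

**Proof of Theorem 3(a).** For $c\le j<2c$, the graph $K_j$ is $t$-expanding. Every member of $\mathcal F_t$ has at least $c$ vertices, so an $\mathcal F_t$-factor of $K_j$ is connected. The family $\mathcal F_t$ has exactly one member of each such order $j$. These members are precisely its stars and complete graphs, so each of them is needed. ∎

**Proof of Theorem 3(b).** Since $t>4/3$, we have $s\ge3$ and $s>\lceil t\rceil$. Put $n=\lceil3t\rceil+2$, so that $n\in\{2s+1,2s+2\}$. Define a graph $H$ of order $n$ as follows.

* If $n=2s+1$, let $H=C_{2s+1}$.
* If $n=2s+2$, let $H$ be the disjoint union of $s-3$ copies of $K_2$ and the Wagner graph. The Wagner graph is $C_8$ with its four long diagonals; it is triangle-free and has independence number $3$.

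In both cases $H$ is triangle-free, has maximum degree at most $3$, and has independence number $s$. Let $G$ be the complement of $H$.

Independent sets of $G$ have at most two vertices. A single vertex has at least $n-4\ge3t-2\ge t$ neighbours. An independent pair has $n-2\ge2t$ neighbours. So $G$ is $t$-expanding.

Suppose $G$ has a factor of the stated kind. Complete subgraphs of $G$ have at most $s$ vertices, so we may replace each complete component by a spanning star with fewer than $s$ leaves. Since $n<3c$, the factor has at most two centres in total.

If one component has two centres, it is the only component. By Lemma 5 its order is $\lceil2t\rceil+2<n$, a contradiction. Otherwise the factor consists of at most two stars. Each has at most $s$ vertices, including the star $K_{1,\lceil t\rceil}\in\mathcal W_t$. They cover at most $2s<n$ vertices, again a contradiction. ∎

**Proof of Theorem 3(c).** Complete components can be replaced by spanning stars. Call a factor *admissible* if its components are trees in $\mathcal W_t$ or stars with at least $t$ leaves. It suffices to construct, for each $L$, a $t$-expanding graph in which every admissible factor has a component with more than $L$ centres.

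*Construction.* Put $k=\lceil t\rceil\ge10$, so that $k<c<k+1$. Let $q\ge2$ be the denominator of $t$ in lowest terms if $t$ is rational, and let $q=2$ otherwise.

Start with a complete binary tree with $M$ levels, where $M$ is large, and call its nodes *main*. Hang a path of $q-2$ further nodes below each leaf. Add a new root $o$ above the top node. Call the resulting rooted tree $R$.

Let $r_x$ be the number of nodes in the subtree rooted at $x$, and put $r=r_o$. By induction from the bottom,
$$r_x\equiv-1\pmod q\ \text{ for every main node }x,\qquad r\equiv0\pmod q.\tag{4}$$

Put $n_x=\lfloor cr_x\rfloor$ for $x\ne o$, put $n_o=\lceil cr\rceil$, and let $f_x=cr_x-n_x$. Thus $0\le f_x<1$ for $x\ne o$, and $-1<f_o\le0$. Define
$$k_x=n_x-\sum_{z\text{ child of }x}n_z=c-f_x+\sum_{z\text{ child of }x}f_z .$$
The root has one child and every other node has at most two. So $c-1<k_x<c+2$, that is, $k\le k_x\le k+2$.

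Form $G$ from disjoint cliques $Q_x$ of order $k_x$, one for each node $x$. Split each $Q_x$ into two parts of size at least $\lfloor k/2\rfloor$, and assign different parts to different children of $x$. For each child $z$ of $x$, join every vertex of $Q_z$ to exactly one vertex of the part assigned to $z$. Do this so that no vertex of that part is used more than three times, which is possible since $3\lfloor k/2\rfloor\ge k+2$.

Then $|V(G)|=\lceil cr\rceil$, and each vertex has at most four neighbours outside its own clique.

*$G$ is $t$-expanding.* Let $I$ be independent, and let $A$ be the set of nodes whose cliques meet $I$. Then $|A|=|I|$. Let $A_0$ consist of the non-root nodes of $A$ whose parent is not in $A$.

The set $N[I]$ contains $Q_x$ for each $x\in A$. For each $x\in A_0$ it also contains a vertex of the parent clique, and these vertices are distinct. Hence
$$|N[I]|\ge\sum_{x\in A}k_x+|A_0|\ge c|A|-\sum_{x\in A_0}f_x+|A_0|\ge c|I|.$$

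*Each clique contains exactly one centre.* Let $F$ be an admissible factor. Two centres in the same clique would together have at most $k+8\le2k-2<2t$ neighbours, contrary to (2). So each clique contains at most one centre.

If $Q_x$ contained no centre, at most $3+1+1<k$ of its vertices would be adjacent to a centre. This is impossible, since every non-centre is adjacent to a centre. Let $v_x$ be the unique centre in $Q_x$.

Define the *excess* of a component with $j$ centres to be its order minus $cj$. Excesses are nonnegative, and their sum is $\lceil cr\rceil-cr<1$.

*Irrational $t$.* Put $\varepsilon=\min_{1\le j\le L}(\lceil cj\rceil-cj)>0$. If every component had at most $L$ centres, the total excess would be at least $\varepsilon r/L$. This exceeds $1$ when $M$ is large.

*Rational $t$.* By (4), the total excess is zero. So the number of centres in every component is divisible by $q$.

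Call a main node $x$ with parent $p$ *shielded* if $v_p$ has no neighbour in $Q_x$ in the graph $G$. Siblings use disjoint parts of their parent's clique, so every node with two children has a shielded child. Thus $R$ contains a descending path of $M-1$ shielded nodes.

We claim that if $x$ and its parent $p$ are both shielded, then $v_x$ and $v_p$ lie in the same component of $F$. This gives a component with at least $M-1$ centres and finishes the proof.

Let $V_x$ be the union of the cliques in the subtree rooted at $x$. It contains $r_x\not\equiv0\pmod q$ centres. So some path of $F$ joins a centre in $V_x$ to a centre outside $V_x$.

Every edge of $F$ joins a centre to a non-centre. Since $x$ is shielded, the only edge of $F$ that can leave $V_x$ is $v_xu$, where $u$ is the unique neighbour of $v_x$ in $Q_p$. The path therefore uses $v_xu$, and then continues from $u$ to a centre outside $V_x$.

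The neighbours of $u$ outside $V_x$ lie in $Q_p$ or in the clique of the parent of $p$. The centre of the latter clique is not adjacent to $u$, because $p$ is shielded. So the next vertex of the path is $v_p$, as claimed. ∎

## 5. Proof of Theorem 4

**(a)** Let $G$ be a nonempty $t$-expanding graph, let $X$ be a maximal independent set, and put $Y=V(G)\setminus X$. The weighted Hall theorem gives a weighting of the edges between $X$ and $Y$ with $d_h=t$ on $X$ and $d_h\le1$ on $Y$. Every vertex of $Y$ has a neighbour in $X$, so we can raise weights until $d_h=1$ on $Y$. Now apply Lemma 6 with $s=|V(G)|$.

Conversely, every independent set lies in a maximal one. So (2) shows that $G$ is $t$-expanding.

**(b)** A violating independent set certifies a negative answer, so the problem is in coNP. We reduce from the coNP-complete problem of deciding whether $\alpha(H)\le a$, given a nonempty graph $H$ and an integer $1\le a\le |V(H)|$. Here $\alpha$ denotes the independence number.

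Put $c=t+1$ and fix an integer $L\ge1/(t-1)$. Form $H'$ by replacing each edge of $H$ by a path of length $2L+1$. Subdividing an edge twice raises the independence number by exactly one [7]. So $\alpha(H)\le a$ if and only if $\alpha(H')\le b$, where $b=a+L|E(H)|$.

There is a homomorphism $H'\to C_{2L+1}$: send all original vertices to one vertex, and wrap each path once around the cycle. Average over the $2L+1$ maximum independent sets of the cycle. For every $U\subseteq V(H')$ this gives
$$\alpha(H'[U])\ge\frac{L}{2L+1}|U|\ge\frac{|U|}{c}.\tag{5}$$

Put $j=\lceil cb\rceil-|V(H')|$. If $j<0$, then (5) gives $\alpha(H')>b$, and we output $K_1$, which is not $t$-expanding. Otherwise we output the join $G$ of $H'$ and $K_j$. Then $|V(G)|=\lceil cb\rceil$ and $\alpha(G)=\alpha(H')$.

If $\alpha(H')\ge b+1$, a maximum independent set $I$ of $G$ has $|N[I]|\le\lceil cb\rceil<c|I|$. So $G$ is not $t$-expanding.

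If $\alpha(H')\le b$, let $I$ be a nonempty independent set of $G$, and put $U=V(G)\setminus N[I]$. Then $U\subseteq V(H')$, and (5) gives $|I|+|U|/c\le\alpha(G)\le b$. Hence
$$|N[I]|\ge cb-|U|\ge c|I|.$$
So $G$ is $t$-expanding. This proves coNP-completeness.

Finally, if $\mathcal F$ is recognizable in NP, then having an $\mathcal F$-factor is an NP property. It can be coNP-complete only if NP = coNP. ∎
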